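\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb R}
\newcommand\cK{\mathcal K}
\newcommand\bT{\mathbf T}
\newcommand\one{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Spreading speed of a nonlocal epidemic model]{A nonlocal epidemic model with free boundaries: an explicit formula for the spreading speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an epidemic model with nonlocal diffusion, nonlocal reaction and free boundaries, whose spreading speed is known only through a nonlinear semi-wave problem. We give an explicit formula for this speed in terms of the tails of the kernels. The formula is correct up to a factor that depends neither on the kernels nor on the expansion coefficient $\mu$. It is asymptotically exact when the speed is large compared with the typical dispersal distance. No regularity of the tails is assumed. As a consequence we find the exact growth of the speed as $\mu\to\infty$ for all heavy-tailed kernels, and we show that the reaction kernel can determine it. We also describe how the free boundary stops the acceleration of the front. This takes place on the time scale $\ln\mu$, by periodic surges for stretched exponential kernels and by successive drops of the exponential growth rate for algebraic kernels.
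\end{abstract}
\maketitle

\section{Introduction}

Diseases such as cholera pass back and forth between a human population and its environment. Capasso and Paveri-Fontana \cite{CP} described this cycle by the system
\begin{equation}\label{ode}
u'=-a_{11}u+a_{12}v,\qquad v'=-a_{22}v+G(u),
\end{equation}
where $u$ and $v$ are the densities of the pathogen and of the infective humans. We assume that
\begin{itemize}
\item[(G1)] $G\in C^2([0,\infty))$, $G(0)=0$ and $G'>0$;
\item[(G2)] $G(z)/z$ is strictly decreasing, and $\lim_{z\to\infty}G(z)/z<a_{11}a_{22}/a_{12}<G'(0)$.
\end{itemize}
The last inequality says that the basic reproduction number exceeds $1$. All positive solutions of \eqref{ode} then converge to the positive equilibrium $U^*=(u^*,v^*)$, and the matrix
\[
A=\begin{pmatrix}-a_{11}&a_{12}\\ G'(0)&-a_{22}\end{pmatrix}
\]
has a positive principal eigenvalue $r$, the initial growth rate of the epidemic.

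Wang and Du \cite{WD1} introduced the following spatial version of \eqref{ode}, in which $(g(t),h(t))$ is the infected region:
\begin{equation}\label{model}
\begin{cases}
u_t=d_1J_1*u-(d_1+a_{11})u+a_{12}K*v,& t>0,\ x\in(g(t),h(t)),\\
v_t=d_2J_2*v-(d_2+a_{22})v+G(u),& t>0,\ x\in(g(t),h(t)),\\
u=v=0,& t\ge0,\ x\notin(g(t),h(t)),\\
h'=\mu\int_g^h\big[T_1(h-x)u+\rho T_2(h-x)v\big]dx,& t>0,\\
g'=-\mu\int_g^h\big[T_1(x-g)u+\rho T_2(x-g)v\big]dx,& t>0,\\
h(0)=-g(0)=h_0,\quad (u,v)(\cdot,0)=(u_0,v_0).
\end{cases}
\end{equation}
All parameters are positive. The initial functions are continuous, positive in $(-h_0,h_0)$ and zero elsewhere. Each $J\in\{J_1,J_2,K\}$ satisfies
\begin{itemize}
\item[\bf(J)] $J\in C(\R)\cap L^\infty(\R)$ is even and nonnegative, $J(0)>0$ and $\int_\R J=1$.
\end{itemize}
The tails of the kernels are denoted by
\[
T_i(z)=\int_z^\infty J_i,\qquad T_K(z)=\int_z^\infty K,\qquad T=\max\{T_1,T_2,T_K\}.
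\]
Thus the boundaries move in proportion to the outward flux, as proposed in \cite{CDLL,CQW}.

Write $U=(u,v)$, let $e_1,e_2$ be the coordinate vectors, and set
\[
\cK=\begin{pmatrix}d_1J_1&a_{12}K\\0&d_2J_2\end{pmatrix},\quad
B=\begin{pmatrix}d_1+a_{11}&0\\0&d_2+a_{22}\end{pmatrix},\quad
I[Y]=\int_0^\infty(T_1Y_1+\rho T_2Y_2)\,dz .
\]
We rely on the following results. Part (ii) is also stated in \cite[Theorems A and B]{DNW}.

\begin{thmA}[\cite{WD1,WD2}]
{\rm(i)} Problem \eqref{model} has a unique global solution. The function $U$ is nondecreasing in $\mu$ and bounded independently of $\mu$. For all large $\mu$ spreading happens, that is, $h,-g\to\infty$ and $U\to U^*$ locally uniformly as $t\to\infty$.

{\rm(ii)} When spreading happens, $h(t)/t$ and $-g(t)/t$ converge to some $c_0\in(0,\infty]$. This limit is finite if and only if
\[
{\bf(J1)}\qquad \int_0^\infty(T_1+T_2)\,dz<\infty .
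\]
In that case there is a semi-wave $\Phi\in C^1([0,\infty))^2$ with $\Phi_1',\Phi_2'>0$ and
\begin{equation}\label{sw}
c_0\Phi'=\cK*\Phi-B\Phi+G(\Phi_1)e_2\ \text{ in }(0,\infty),\quad \Phi=0\ \text{ in }(-\infty,0],\quad \Phi(\infty)=U^*,\quad c_0=\mu I[\Phi],
\end{equation}
and the pair $(c_0,\Phi)$ is uniquely determined by these properties.
\end{thmA}

The threshold {\bf(J1)} was discovered for the Fisher--KPP equation by Du, Li and Zhou \cite{DLZ}, and extended to cooperative systems by Du and Ni \cite{DN1}. When it fails, the rate of acceleration has been found for kernels with power-like tails; see \cite{DN2} for the scalar equation and \cite{DNW} for \eqref{model}. Neither the threshold nor the order of acceleration in \cite{DNW} depends on $K$.

Theorem A tells us when the speed is finite, but not how large it is. The question is most pressing when {\bf(J1)} holds and the condition
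\[
{\bf(J2)}\qquad \int_0^\infty e^{\lambda z}(J_1+J_2+K)\,dz<\infty\ \text{ for some }\lambda>0
\]
fails. For such heavy-tailed kernels the free boundary model spreads at a finite speed, whereas Fisher--KPP fronts on the whole line accelerate \cite{Ga,BGHP,Hu}. The problem on the whole line corresponds to $\mu=\infty$. The limit of the semi-wave speed as $\mu\to\infty$ was studied in \cite{DLZ,LLW}; for the scalar equation it is infinite when the kernel has no exponential moment. We know of no rate for this divergence, even for the scalar equation, and of no description of the passage from accelerated to linear spreading.

The purpose of this paper is to determine the size of $c_0$ for all kernels and all $\mu$, and to describe this passage. Our formula comes from the following picture. Suppose that the boundary moves with speed $c$ and that the fully infected zone begins at distance $\ell$ behind it. Long jumps from that zone seed newly invaded places at a rate of order $T(\ell)$. Before the zone reaches them, the seeds are multiplied by $e^{r\ell/c}$. This suggests the definition
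\begin{equation}\label{ell}
\ell(c)=\inf\{z>0:\ T(z)\ge e^{-rz/c}\}\in(0,\infty].
\end{equation}
With $W(s)=\int_0^se^{\tau A}e_1\,d\tau$, $T_K(\infty)=0$ and minima taken componentwise, we set
\begin{equation}\label{chat}
Y^c(z)=\begin{cases}\min\{U^*,\,a_{12}v^*T_K(\ell(c))W(z/c)\},&0\le z<\ell(c),\\ U^*,&z\ge\ell(c),\end{cases}
\qquad \hat c=\sup\{c>0:\ c\le\mu I[Y^c]\}.
\end{equation}
If the zone $z<\ell(c)$ is left out of $I[Y^c]$, then $\hat c$ becomes
\begin{equation}\label{cflat}
c^\flat=\sup_{\ell>0}\ \min\Big\{\frac{r\ell}{\ln(1/T(\ell))},\ \ \mu\int_\ell^\infty(u^*T_1+\rho v^*T_2)\,dz\Big\}.
\end{equation}
The first entry is the speed that jumps of length $\ell$ can sustain. The second is the speed of a boundary lying at distance $\ell$ ahead of the fully infected zone.

We refer to $d_1,d_2,a_{11},a_{12},a_{22},\rho$ and $G$ as the \emph{kinetic data}. The kernels and $\mu$ are not among them.

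\begin{theorem}[Formula for the spreading speed]\label{th1}
Let $J_1,J_2,K$ be any kernels satisfying {\bf(J)}, and let $\mu>0$.
\begin{itemize}
\item[(i)] There is $C\ge1$, depending only on the kinetic data, such that $C^{-1}\hat c\le c_0\le C\hat c$.
\item[(ii)] For each $\varepsilon>0$ there is $\delta>0$, depending only on $\vareps ilon$ and the kinetic data, such that
\[
|c_0/\hat c-1|\le\varepsilon\qquad\text{whenever }\ \hat c<\infty\ \text{ and }\ T(\delta\hat c)\le\delta .
\]
\item[(iii)] If $T_K\le C_0(T_1+T_2)$ on $[0,\infty)$, then {\rm(i)} and {\rm(ii)} hold with $c^\flat$ in place of $\hat c$, and with $C$ and $\delta$ depending also on $C_0$.
\end{itemize}
\end{theorem}

The condition in (ii) says that most jumps are short compared with the distance covered in unit time. No monotonicity, regular variation or subexponentiality of the kernels is needed. Both thresholds are visible in \eqref{cflat}: the second entry is finite exactly under {\bf(J1)}, and the first is bounded exactly under {\bf(J2)}.

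\begin{theorem}[Large expansion coefficient]\label{th2}
Suppose that {\bf(J1)} holds. Then $c_0$ stays bounded as $\mu\to\infty$ if and only if {\bf(J2)} holds. If {\bf(J2)} fails, then $c_0/\hat c\to1$ as $\mu\to\infty$. In particular:
\begin{itemize}
\item[(i)] If $u^*T_1+\rho v^*T_2\sim az^{-\alpha}$ and $T=z^{-\nu+o(1)}$ as $z\to\infty$, where $a>0$, $\alpha>1$ and $\nu>\max\{0,\alpha-2\}$, then
\[
c_0\sim\Big(\frac{a\mu}{\alpha-1}\Big)^{1/\alpha}\Big(\frac{\alpha r}{\nu\ln\mu}\Big)^{1-1/\alpha}.
\]
\item[(ii)] If $T_K\sim az^{-\beta}$ and $T_1+T_2=O(z^{-\beta-2})$ as $z\to\infty$, where $a,\beta>0$, then
\[
c_0\sim\Big(\frac{a\,a_{12}v^*\mu}{4}\int_\R z^2J_1(z)\,dz\Big)^{1/(\beta+2)}\Big(\frac{(\beta+2)r}{\beta\ln\mu}\Big)^{\beta/(\beta+2)}.
\]
\end{itemize}
\end{theorem}

Here $\sim$ means that the ratio tends to $1$. So the reaction kernel, which has no influence on whether $c_0$ is finite, can decide its order of magnitude. In (ii) the speed grows like a power of $\mu$ even if $J_1$ and $J_2$ have compact support.

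Next we describe how the acceleration ends. Put $Q=J_1+J_2+K$ and $t_\mu=r^{-1}\ln\mu$. For $\varepsilon\in(0,1/2)$, the transition from $U^*$ to $0$ takes place between
\begin{align*}
X^-_\varepsilon(t)&=\sup\{a\ge0:\ U(x,t)\ge(1-\varepsilon)U^*\text{ for }|x|\le a\},\\
X^+_\varepsilon(t)&=\inf\{a\ge0:\ U(x,t)\le\varepsilon U^*\text{ for }|x|\ge a\}.
\end{align*}

\begin{theorem}[Periodic surges]\label{th3}
Let $\psi$ be continuous, strictly increasing and concave on $[0,\infty)$, with $\psi(0)=0$. Suppose that $Q>0$ and that
\[
\psi(z)/z\to0,\qquad \psi(z)/\ln z\to\infty,\qquad \ln(1/Q(z))\sim\psi(z)\qquad\text{as }z\to\infty .
\]
For $t=jt_\mu+t'$, with $j$ a nonnegative integer and $0\le t'<t_\mu$, define
\[
\Gamma_\kappa(t)=j\,\psi^{-1}(\kappa\ln\mu)+\psi^{-1}(\kappa rt').
\]
Given $\kappa>1$ and $\varepsilon\in(0,1/2)$, there are $t_0$ and $\mu_0$ such that, for all $t\ge t_0$ and $\mu\ge\mu_0$,
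\[
\Gamma_{1/\kappa}(t)\le X^\pm_\varepsilon(t)\le\Gamma_\kappa(t),\qquad
\Gamma_{1/\kappa}(t+t_\mu)\le h(t),\,-g(t)\le\Gamma_\kappa(t+t_\mu).
\]
\end{theorem}

For $\psi(z)=az^\beta$ with $0<\beta<1$, and with $s=t/t_\mu$, this gives
\[
X^\pm_\varepsilon(t)\sim\Big(\frac{\ln\mu}{a}\Big)^{1/\beta}\Big(\lfloor s\rfloor+(s-\lfloor s\rfloor)^{1/\beta}\Big)\qquad\text{as }\min\{t,\mu\}\to\infty .
\]
Until time $t_\mu$ this is the law $(rt/a)^{1/\beta}$ known for the Fisher--KPP equation on the whole line. The front then stalls and repeats the same accelerating motion with period $t_\mu$, although the model is autonomous and spatially homogeneous. Averaging over the periods gives $c_0\sim ra^{-1/\beta}(\ln\mu)^{1/\beta-1}$.

\begin{theorem}[Algebraic kernels]\label{th4}
Suppose that, for some $\alpha>0$ and $C>0$,
\[
C^{-1}(1+|z|)^{-1-\alpha}\le J_1(z)+J_2(z)\le Q(z)\le C(1+|z|)^{-1-\alpha}.
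\]
Let $\gamma$ be the continuous function on $[0,\infty)$ with $\gamma(0)=0$ and slope $(1+\alpha)^{-j-1}$ on $(j,j+1)$, $j=0,1,\dots$. Then, as $\mu\to\infty$, locally uniformly in $s>0$,
\[
X_\varepsilon^\pm(st_\mu)=\mu^{\gamma(s)+o(1)},\qquad h(st_\mu),\,-g(st_\mu)=\mu^{\gamma(s+1)+o(1)} .
\]
\end{theorem}

Thus the front first grows exponentially at the rate $r/(1+\alpha)$ found on the whole line, and this rate is divided by $1+\alpha$ after each period $t_\mu$. For $\alpha>1$, the limit $\gamma(\infty)=1/\alpha$ is the exponent in Theorem \ref{th2}(i). Unlike Theorems \ref{th1} and \ref{th2}, the last two theorems do require regular tails.

In these results the free boundary behaves much like a cut-off at density $1/\mu$. The effect of a cut-off on a front was first analysed by Brunet and Derrida \cite{BD}; a rigorous result for a related convolution equation on a half-line, with bounded jumps, is in \cite{BG}. For stochastic models, advance by leaps goes back to Mollison \cite{Mo}. Speeds growing like a power of the population size appear in \cite{BH}, and a staircase motion with a logarithmic time step appears in \cite{BM}. We use these works only as a guide. Our upper estimate splits the jumps into short and long ones, a classical device for sums of heavy-tailed random variables \cite{Na}. The point here is to split at $\ell(c)$. Whatever the kernels are, \eqref{ell} forces an exponential bound on the shorter jumps, and the longer ones act as a constant source.

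The paper is arranged as follows. Section 2 contains notation and elementary lemmas. In Section 3 we compare the semi-wave with the profiles $Y^c$. Theorems \ref{th1} and \ref{th2} are proved in Section 4, and Theorems \ref{th3} and \ref{th4} in Section 5.

\section{Some basic results}

Inequalities between vectors are componentwise, $|U|=|u|+|v|$, $\one=(1,1)$ and $a\wedge b=\min\{a,b\}$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. In Sections 2 and 3, these constants depend only on the kinetic data unless we say otherwise. Let
\[
\bT(z)=\int_z^\infty\cK,\qquad \cK_0=\int_\R\cK=2\bT(0),
\]
so that $A=\cK_0-B+G'(0)e_2e_1^T$. Let $p$ and $p^*$ be positive right and left eigenvectors of $A$ for the eigenvalue $r$, with $|p|=1$. By (G2), $G(u)\le G'(0)u$.

Given $r'\in(0,r)$, we can fix $\varepsilon_0,\theta\in(0,1)$ such that $A_0=(1-\varepsilon_0)(\cK_0+G'(0)e_2e_1^T)-B$ satisfies
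\begin{equation}\label{slack}
A_0p\ge r'p,\qquad p^*A_0\ge r'p^*,\qquad G(u)\ge(1-\varepsilon_0)G'(0)u\ \text{ on }[0,\theta],\qquad \theta p\le U^*/2 .
\end{equation}
Since the off-diagonal entries of $A$ are positive, the entries of $E(s)=e^{sA}$ satisfy, for $s\ge0$,
\begin{equation}\label{E}
E_{ii}(s)\asymp e^{rs},\quad E_{ij}(s)\asymp(s\wedge1)e^{rs}\ \ (i\ne j),\quad
W_1(s)\asymp(s\wedge1)e^{rs},\quad W_2(s)\asymp(s\wedge1)^2e^{rs}.
\end{equation}
We also put $I_0(c)=\int_{\ell(c)}^\infty(u^*T_1+\rho v^*T_2)\,dz$, so that $I_0(c)\le I[Y^c]$.

\begin{lemma}\label{basic}
Let $c>0$ and $\ell=\ell(c)$.
\begin{itemize}
\item[(i)] $T(z)\le e^{-rz/c}$ on $[0,\ell)$. If $\ell<\infty$, then $T(\ell)=e^{-r\ell/c}$, $\ell\ge c\ln2/r$, and $\ell(c/\kappa)\le\ell/\kappa$ for $\kappa>1$.
\item[(ii)] $Y^c$ and $I_0(c)$ are nonincreasing in $c$, and $Y^c(z)\lesssim\min\{1,T(\ell)e^{rz/c}\}\one$.
\item[(iii)] $c^\flat=\sup\{c>0:c\le\mu I_0(c)\}$ and $0<c^\flat\le\hat c$. Both numbers are finite if {\bf(J1)} holds, and infinite otherwise.
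\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows because $T$ is continuous, nonincreasing and at most $1/2$. For the last assertion, note that $T(\ell/\kappa)\ge T(\ell)=e^{-r(\ell/\kappa)/(c/\kappa)}$. Part (ii) follows from \eqref{E}, since $\ell(c)$ is nondecreasing and $W$ is increasing.

If $0<c\le\mu I_0(c)$, then both entries in \eqref{cflat} are at least $c$ at $\ell=\ell(c)$. Conversely, if both are at least $c$ at some $\ell$, then $\ell(c)\le\ell$ and $c\le\mu I_0(c)$. This proves the formula for $c^\flat$. Clearly $c^\flat>0$ and $\hat c\le\mu I[U^*]$. If {\bf(J1)} fails, then $T$ is not integrable, so $\ell(c)<\infty$ and $I_0(c)=\infty$ for every $c$.
\end{proof}

\begin{lemma}\label{cos}
Let $\varphi_R(x)=\cos(\pi x/2R)$ for $|x|\le R$, and $\varphi_R(x)=0$ otherwise. If $0<b\le R$ and $J\in\{J_1,J_2,K\}$, then $J*\varphi_R\ge(1-2T(b))\cos(\pi b/2R)\,\varphi_R$.
\end{lemma}

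\begin{proof}
For $|x|\le R$ and $|z|\le b$ we have $\varphi_R(x-z)\ge\cos(\pi(x-z)/2R)$. Multiply by $J(z)$, integrate over $|z|\le b$, and use that $J$ is even.
\end{proof}

\begin{lemma}\label{cp}
Let $Z:\R\times[t_0,t_1]\to\R^2$ be bounded below and continuous in $t$, with $Z(\cdot,t_0)\ge0$. Suppose that, at each point where $Z_i<0$, the derivative $\partial_tZ_i$ exists and is at least $-C\sup_{y,j}Z_j^-(y,t)$, where $Z_j^-=\max\{-Z_j,0\}$. Then $Z\ge0$.
\end{lemma}

\begin{proof}
Let $N(t)$ be the supremum of $Z_j^-(y,\tau)$ over $j$, $y$ and $\tau\le t$. If $Z_i(x,t)<0$, we integrate from the last earlier zero of $Z_i(x,\cdot)$ and obtain $Z_i^-(x,t)\le C\int_{t_0}^tN$. Hence $N=0$ by Gronwall's inequality.
\end{proof}

\section{Estimates of the semi-wave}

In this section {\bf(J1)} is assumed. Replace each kernel $J$ by $c_0J(c_0\,\cdot)$ and $\Phi$ by $\Phi(c_0\,\cdot)$. The kinetic data and $\mu$ are unchanged, and the speed becomes $1$. The tail $T$ becomes $T(c_0\,\cdot)$, the profile $Y^{\kappa c_0}(c_0\,\cdot)$ becomes $Y^\kappa$, and $I$ is divided by $c_0$. We may therefore suppose that $c_0=1$, so that
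\begin{equation}\label{sw1}
\Phi'=\cK*\Phi-B\Phi+G(\Phi_1)e_2\qquad\text{for }x>0 .
\end{equation}

\subsection{The upper estimate}

\begin{lemma}\label{upper}
Let $\kappa>1$, $\omega=\kappa/(\kappa-1)$, $\ell=\ell(\kappa^{-2})$ and $m=\int_0^\ell T(z)e^{\kappa rz}dz$. There are $m_0,C>0$, depending only on the kinetic data, such that $\omega m\le m_0$ implies
\[
I[\Phi]\le(1+C\omega\kappa^2m)\,I[Y^{\kappa^{-3}}].
\]
If $T_K\le C_0(T_1+T_2)$, the same holds with $I_0(\kappa^{-3})$ in place of $I[Y^{\kappa^{-3}}]$ and with $C$ depending also on $C_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: A linear inequality with a constant source.

For $x>0$ define
\[
\mathcal M\Psi(x)=\Psi'(x)-A\Psi(x)-\int_0^\ell\cK(z)\big[\Psi(x+z)-\Psi(x)\big]dz .
\]
Since $\Phi$ is nondecreasing, $0\le\Phi\le U^*$ and $G(u)\le G'(0)u$, equation \eqref{sw1} gives
\[
\mathcal M\Phi\le S:=\bT(\ell)U^*.
\]
Put $\tau=T(\ell)$, so that $|S|\lesssim\tau$. For a nondecreasing $C^1$ function $\Psi$, Fubini's theorem gives
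\begin{equation}\label{fub}
\int_0^\ell\cK(z)\big[\Psi(x+z)-\Psi(x)\big]dz\le\int_0^\ell\bT(z)\Psi'(x+z)\,dz .
\end{equation}
In particular $Z=e^{\kappa rx}p$ satisfies $\mathcal MZ\ge(\kappa-1)r(1-C\omega m)Z$. Both components of $\mathcal MZ$ are thus positive if $m_0$ is small.

\textbf{Step 2}: An upper solution.

Let $\eta=\int_0^\ell T_2(z)(\kappa z\wedge1)e^{\kappa rz}dz$, so that $\eta\le m$. With a constant $C_1$ to be chosen, set
\[
\tilde S=S+C_1\omega\tau(me_1+\eta e_2),\qquad \xi(x)=E(\kappa x)\tilde S,\qquad \Psi(x)=\int_0^{\kappa x}E(s)\tilde S\,ds .
\]
Then $\Psi'=\kappa\xi$ and $A\Psi=\xi-\tilde S$. By \eqref{fub},
\[
\mathcal M\Psi\ge\tilde S+(\kappa-1)(\xi-\omega M\xi),\qquad M=\int_0^\ell\bT(z)E(\kappa z)\,dz .
\]
By \eqref{E}, all entries of $M$ are $\lesssim m$. Moreover $M_{21}\lesssim\eta$, because $\bT_{21}=0$. If $C_1m_0\le1$, then
\[
|\xi|\lesssim\tau e^{\kappa rx},\qquad \xi_1\gtrsim C_1\omega m\tau e^{\kappa rx},\qquad \xi_2\gtrsim C_1\omega\eta\tau e^{\kappa rx},
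\]
with constants independent of $C_1$. It follows that $\omega(M\xi)_1\lesssim\xi_1/C_1$ and $\omega(M\xi)_2\lesssim\xi_2/C_1+m_0\xi_2$. Fixing $C_1$ large and then $m_0$ small, we obtain $\omega M\xi\le\xi$. Hence $\mathcal M\Psi\ge S$.

We claim that $\Phi\le\Psi$ on $[0,\infty)$. Suppose not. As $\Phi$ is bounded and $\Phi(0)=0$, there is $\zeta>0$ such that $P=\Psi+\zeta Z-\Phi\ge0$ and $P_i(x_0)=0$ for some $i$ and some $x_0>0$. Then $P_i'(x_0)=0$. The off-diagonal entries of $A-\int_0^\ell\cK$ are nonnegative, so $(\mathcal MP)_i(x_0)\le0$. This contradicts $\mathcal MP\ge\zeta\mathcal MZ$, and the claim follows. In particular $\ell<\infty$, since otherwise $\Psi=0$.

\textbf{Step 3}: The flux.

Write $Y=Y^{\kappa^{-3}}$, $k=a_{12}v^*T_K(\ell)$ and $q=T_1(\ell)+T_2(\ell)$. By Lemma \ref{basic}(i), $\ell(\kappa^{-3})\le\ell/\kappa$ and $\ell\gtrsim\kappa^{-2}$. Hence
\begin{equation}\label{q}
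I[Y]\ge I_0(\kappa^{-3})\gtrsim(\ell-\ell/\kappa)q\gtrsim q/(\omega\kappa^2).
\end{equation}
On $[\ell,\infty)$ we have $\Phi\le U^*=Y$. On $[0,\ell)$ we have
\[
Y\ge Y^{\kappa^{-2}}\ge\min\{U^*,kW(\kappa x)\}\qquad\text{and}\qquad k|W(\kappa x)|\lesssim\tau e^{\kappa r\ell}\le1,
\]
and therefore also $kW(\kappa x)\lesssim Y$. Since $\tau\lesssim k+q$,
\[
\tilde S\le(1+C\omega m)ke_1+Cq\one+C\omega\eta ke_2 .
\]
Using $\Phi\le\min\{U^*,\Psi\}$ and \eqref{E}, we deduce that on $[0,\ell)$
\[
\Phi\le(1+C\omega m)Y+Cqe^{\kappa rx}\one+C\omega\eta k(\kappa x\wedge1)e^{\kappa rx}\one .
\]
The second term contributes at most $Cqm$ to $I[\Phi]$, which is $\lesssim\omega\kappa^2mI[Y]$ by \eqref{q}. The first component of the third term is $\lesssim\omega mY_1$. Its second component contributes at most $C\omega k\eta^2$, and by the Cauchy--Schwarz inequality
\[
k\eta^2\le m\,k\int_0^\ell T_2(z)(\kappa z\wedge1)^2e^{\kappa rz}dz\lesssim m\int_0^\ell T_2Y_2\,dz\lesssim mI[Y].
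\]
This proves the first assertion.

If $T_K\le C_0(T_1+T_2)$, then $\Phi\le\Psi\le Cqe^{\kappa rx}\one$, with $C$ depending on $C_0$. Thus $I[\Phi]\le I_0(\kappa^{-3})+Cqm$, and \eqref{q} gives the second assertion.
\end{proof}

\subsection{The lower estimates}

Let $n(x)=\min_i\Phi_i(x)/p_i$. This function is increasing and positive for $x>0$.

\begin{lemma}\label{growth}
{\rm(i)} $n(x+1/2)\gtrsim|\Phi(x)|$ for $x\ge0$. Moreover, there is $C_2\ge1$, depending only on the kinetic data, such that
\[
n(x)\ge C_2^{-1}T(z)\,n(x+z-1)\qquad\text{for }x\ge1,\ z\ge0 .
\]
{\rm(ii)} Let $r',\varepsilon_0,\theta$ be as in \eqref{slack}. Let $b>0$, $\lambda\in(0,r')$ and $\ell\ge1$ satisfy
\[
(1-T(b))e^{-\lambda b}\ge1-\varepsilon_0,\qquad T(\ell)e^{\lambda(\ell-1-b)}>C_2 .
\]
Then $n(x)\ge\theta\min\{1,C_2^{-1}T(\ell)e^{\lambda(x-1-b)}\}$ for $x\ge1$.
\end{lemma}

\begin{proof}
(i) We have $G(\Phi_1)\gtrsim\Phi_1$. Also $K*\Phi_2\ge\Phi_2/2$, because $\Phi_2$ is nondecreasing and $K$ is even. Hence
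\begin{equation}\label{couple}
\Phi_i'+C\Phi_i\gtrsim\Phi_j\qquad(i\ne j),
\end{equation}
and the first assertion follows by integration. On $[x-1,x]$ we have $\cK*\Phi\ge n(x+z-1)\bT(z)p$, and $|\bT(z)p|\gtrsim T(z)$. Integrating \eqref{sw1} gives $|\Phi(x-1/2)|\gtrsim T(z)n(x+z-1)$, and the second assertion follows from the first.

(ii) By monotonicity, $\cK*\Phi(x)\ge(1-T(b))\cK_0\Phi(x-b)$. The function $w(x)=n(1)e^{\lambda(x-1-b)}p$ lies below $\Phi$ on $[1,1+b]$. As long as $w\le\theta p$, \eqref{slack} gives, in each component,
\[
w'(x)<(1-T(b))\cK_0w(x-b)-Bw(x)+G(w_1(x))e_2 .
\]
Therefore no component of $\Phi$ can drop below that of $w$ while $w\le\theta p$. Since $n$ is increasing,
\[
n(x)\ge\min\{\theta,n(1)e^{\lambda(x-1-b)}\}\ge\min\{\theta,C_2^{-1}n(\ell)T(\ell)e^{\lambda(x-1-b)}\}\qquad\text{for }x\ge1,
\]
where we used (i). At $x=\ell$ the last entry exceeds $n(\ell)$, so $n(\ell)\ge\theta$. Substituting this bound finishes the proof.
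\end{proof}

\begin{lemma}\label{lower1}
There is $\kappa>1$, depending only on the kinetic data, such that $\Phi\gtrsim Y^\kappa$.
\end{lemma}

\begin{proof}
Take $r'=r/2$ in \eqref{slack}. Choose $b$ with $T(b)=\varepsilon_0/4$, and an integer $N\ge1$ with $(1-\varepsilon_0/2)\cos(\pi/2N)\ge1-\varepsilon_0$. We first find $b_0$ and $\kappa$, depending only on the kinetic data, such that $\ell=\ell(\kappa)\ge1$ and, if $\ell<\infty$,
\begin{equation}\label{order}
n(x)\gtrsim\min\{1,T(\ell)e^{rx/\kappa}\}\qquad\text{for }x\ge1 .
\end{equation}
If $\ell=\infty$, then $Y^\kappa=0$ and there is nothing to prove.

\textbf{Case 1}: $b\ge b_0\ge2$. Put $R=Nb$. Applying Lemma \ref{growth}(i) $4N$ times with $z=b$, we get
\[
|\Phi(2R)|\lesssim n(2R+1)\lesssim n(1).
\]
Suppose that $\Phi_1(2R)\le\theta$. Multiply \eqref{sw1} by $\varphi_R(x-R)p^*$ and integrate. By the symmetry of the kernels, Lemma \ref{cos} and \eqref{slack},
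\[
Rn(1)\lesssim\frac r2\int_0^{2R}\varphi_R(x-R)\,p^*\Phi\,dx\le\int_0^{2R}\varphi_R(x-R)\,p^*\Phi'\,dx\lesssim|\Phi(2R)|\lesssim n(1).
\]
We fix $b_0$ so large that this is impossible. Then $n(1)\gtrsim\Phi_1(2R)>\theta$, and \eqref{order} holds for every $\kappa$.

\textbf{Case 2}: $b<b_0$. Choose $\lambda\in(0,r/2)$ with $(1-\varepsilon_0/4)e^{-\lambda b_0}\ge1-\varepsilon_0$, and take $\kappa\ge2r/\lambda$. Then $T(\ell)e^{\lambda\ell}\ge e^{\lambda\ell/2}$ and $\ell\ge\kappa\ln2/r$. For $\kappa$ large, Lemma \ref{growth}(ii) applies and gives \eqref{order}.

By \eqref{order} and Lemma \ref{basic}(ii), $\Phi\gtrsim Y^\kappa$ on $[1,\infty)$, and $n(\ell)\gtrsim1$. On $(0,1)$ we have
\[
\Phi_1'+C\Phi_1\ge a_{12}T_K(\ell)\Phi_2(\ell)\gtrsim T_K(\ell).
\]
Together with \eqref{couple} and \eqref{E}, this yields $\Phi\gtrsim T_K(\ell)(x,x^2)\gtrsim Y^\kappa$ on $(0,1)$.
\end{proof}

\begin{lemma}\label{lower2}
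For $\kappa\in(1,2)$ and $\varepsilon\in(0,1)$ there is $\delta>0$, depending only on $\kappa$, $\varepsilon$ and the kinetic data, such that $T(\delta)\le\delta$ implies $\Phi\ge(1-\varepsilon)Y^\kappa$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\kappa$ and $\varepsilon$, but not on $\delta$. We may assume that $\ell=\ell(\kappa)<\infty$. If $\delta<\ln2/r$, then $\ell>\delta$ and $e^{-r\ell/\kappa}=T(\ell)\le\delta$. Thus $\ell\ge r^{-1}\ln(1/\delta)$.

\textbf{Step 1}: The region away from the boundary.

Let $\lambda=r/\sqrt\kappa$, and take $r'\in(\lambda,r)$ in \eqref{slack}. For small $\delta$, Lemma \ref{growth}(ii) applies with $b=\delta$ and gives
\begin{equation}\label{sharp}
n(x)\ge\theta\min\{1,C^{-1}T(\ell)e^{\lambda x}\}\qquad\text{for }x\ge1 .
\end{equation}
In particular $\Phi(X)\ge\theta p$ at $X=\ell/\sqrt\kappa+\lambda^{-1}\ln C$.

By \eqref{sw1}, $\Phi$ is Lipschitz on $\R$ with a constant depending only on the kinetic data. Hence $|\cK*\Phi-\cK_0\Phi|\lesssim\delta$, and $\Phi$ solves \eqref{ode} on $(0,\infty)$ up to an error $O(\delta)$. The system \eqref{ode} is cooperative, and its solution starting from $\theta p$ tends to $U^*$. By continuous dependence, there is a constant $L_1$ such that, for small $\delta$,
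\[
\Phi(x)\ge(1-\varepsilon)U^*\ge(1-\varepsilon)Y^\kappa(x)\qquad\text{for }x\ge X+L_1 .
\]
Note that $\ell-X-L_1\to\infty$ as $\delta\to0$.

For $x\le X+L_1$, Lemma \ref{basic}(ii) gives
\[
Y^\kappa(x)\lesssim T(\ell)e^{rx/\kappa}p\le e^{-r(\ell-X-L_1)/\kappa}p .
\]
Since $\lambda>r/\kappa$, \eqref{sharp} shows that $\Phi\ge Y^\kappa$ on $[L_2,X+L_1]$, for some constant $L_2\ge1$ and all small $\delta$.

\textbf{Step 2}: The interval $[0,L_2]$.

Put $k=a_{12}v^*T_K(\ell)$, so that $k\lesssim\delta$. Since $\Phi$ is nondecreasing and $\Phi_2(\ell)\ge(1-\varepsilon)v^*$,
\begin{equation}\label{volt}
\Phi'(x)\ge\int_0^\infty\cK(z)\Phi(x-z)\,dz+\Big(\tfrac12\cK_0-a_{12}T_K(\ell)e_1e_2^T-B\Big)\Phi+G(\Phi_1)e_2+(1-\varepsilon)ke_1 .
\end{equation}
Let $\Psi(x)=(1-\varepsilon)kW(x/\kappa)$ for $x\ge0$, and $\Psi(x)=0$ for $x<0$. Then $A\Psi+(1-\varepsilon)ke_1=\kappa\Psi'$. Consequently $\Psi$ satisfies the reverse of \eqref{volt} wherever
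\[
(\kappa-1)\Psi'(x)\ge\int_0^x\bT(z)\Psi'(x-z)\,dz+a_{12}T_K(\ell)\Psi_2e_1+\big[G'(0)\Psi_1-G(\Psi_1)\big]e_2 .
\]
On $[0,L_2]$ we have $\Psi'\asymp k(1,x)$ by \eqref{E}. Also $\int_0^{L_2}T\lesssim\delta$ and $\bT_{21}=0$. The right side is therefore $\lesssim\delta k(1,x)$, and the inequality holds for small $\delta$.

The right side of \eqref{volt} is cooperative and involves $\Phi$ only on $(-\infty,x]$. Gronwall's inequality, applied to $(\Psi-\Phi)^+$, now gives $\Phi\ge\Psi\ge(1-\varepsilon)Y^\kappa$ on $[0,L_2]$.
\end{proof}

\section{The spreading speed}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
If {\bf(J1)} fails, then $c_0=\hat c=c^\flat=\infty$ by Theorem A and Lemma \ref{basic}(iii). Suppose that {\bf(J1)} holds. Since $c_0=\mu I[\Phi]$ and $I[Y^c]$ is nonincreasing in $c$, we have, for $\kappa_1,\kappa_2\ge1$ and $\bar\kappa=\max\{\kappa_1,\kappa_2\}$,
\begin{align}
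I[\Phi]\le\kappa_1I[Y^{c_0/\kappa_2}]\quad&\Longrightarrow\quad \hat c\ge c_0/\bar\kappa,\label{imp1}\\
I[\Phi]\ge\kappa_1^{-1}I[Y^{\kappa_2c_0}]\quad&\Longrightarrow\quad \hat c\le\bar\kappa c_0 .\label{imp2}
\end{align}

(i) In Lemma \ref{upper} we have $T(z)\le e^{-\kappa^2rz}$ on $[0,\ell)$, and so $\omega m\le r^{-1}(\kappa-1)^{-2}$. The lemma therefore applies with a large $\kappa$ depending only on the kinetic data, and \eqref{imp1} gives $c_0\le C\hat c$. Lemma \ref{lower1} and \eqref{imp2} give $\hat c\le Cc_0$.

(ii) By (i), $T(\delta\hat c)\le\delta$ implies $T(\delta'c_0)\le\delta'$ with $\delta'=C\delta$. After the rescaling of Section 3 this reads $T(\delta')\le\delta'$. Fix $\kappa\in(1,2)$. The quantity $m$ in Lemma \ref{upper} satisfies
\[
m\le\delta'e^{\kappa r\delta'}+\int_0^\infty\min\{\delta',e^{-\kappa^2rz}\}e^{\kappa rz}dz,
\]
and the right side tends to $0$ as $\delta\to0$. For small $\delta$, Lemma \ref{upper} and \eqref{imp1} give $c_0\le\kappa^3\hat c$. Lemma \ref{lower2} with $1-\varepsilon=1/\kappa$ and \eqref{imp2} give $\hat c\le\kappa c_0$. As $\kappa$ can be taken arbitrarily close to $1$, (ii) follows.

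(iii) By Lemma \ref{basic}(iii), \eqref{imp1} and \eqref{imp2} remain valid with $I_0(c)$ and $c^\flat$ in place of $I[Y^c]$ and $\hat c$. We repeat the above argument, using the last assertion of Lemma \ref{upper} and the inequality $I_0(c)\le I[Y^c]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
If {\bf(J2)} holds, then $T(z)\le\min\{1/2,Ce^{-\lambda z}\}$. Hence $\ell(c)=\infty$ and $Y^c=0$ for all large $c$, and $\hat c$ is bounded. If {\bf(J2)} fails, then $\ell(c)<\infty$ and $T(\ell(c))>0$ for every $c$. Hence $I[Y^c]>0$ for every $c$, and $\hat c\to\infty$ as $\mu\to\infty$. The first two assertions now follow from Theorem \ref{th1}.

In case (ii) put $\nu=\beta$ and $\alpha=\beta+2$. In both cases $T_1+T_2=O(z^{-\alpha})$ and $T=z^{-\nu+o(1)}$. From $T(\ell)=e^{-r\ell/c}$ and $\ell\ge c\ln2/r$ we get
\[
\ell=\ell(c)\sim\frac\nu r\,c\ln c\qquad\text{as }c\to\infty .
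\]
Let $I_1,I_2,I_3$ be the parts of $I[Y^c]$ coming from $(0,c)$, $(c,\ell)$ and $(\ell,\infty)$. Since $Y^c(z)\le Ce^{-r(\ell-z)/c}\one$, splitting $I_2$ at $\ell/2$ gives
\[
I_2\le Cc^{1-\alpha}T(\ell)^{1/2}+Cc\,\ell^{-\alpha}=o(\ell^{1-\alpha}).
\]

In case (i), $I_3\sim a\ell^{1-\alpha}/(\alpha-1)$, while
\[
I_1\le\frac{CT(\ell)}{c}\int_0^cz(T_1+T_2)\,dz\le c^{-\nu-1+\max\{0,2-\alpha\}+o(1)}=o(\ell^{1-\alpha}).
\]

In case (ii), $I_2+I_3=O(\ell^{-\beta-1})=o(\ell^{-\beta}/c)$. We have $cW(z/c)\to ze_1$ as $c\to\infty$, and $c|W(z/c)|\le Cz$ for $z\le c$. By dominated convergence,
\[
I_1\sim\frac{a_{12}v^*T_K(\ell)}{c}\int_0^\infty zT_1\,dz\sim\frac{a\,a_{12}v^*}{4c\,\ell^{\beta}}\int_\R z^2J_1\,dz .
\]

In both cases $I[Y^c]$ is asymptotic to a constant times a power of $c$ times a power of $\ln c$. The definition of $\hat c$ therefore gives $\hat c\sim\mu I[Y^{\hat c}]$, and so $\ln\hat c\sim\alpha^{-1}\ln\mu$. Solving for $\hat c$ yields the stated formulas.
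\end{proof}

\section{Proof of Theorems \ref{th3} and \ref{th4}}

In this section constants may depend on the kernels, on the initial data and on fixed auxiliary parameters, but not on $\mu$ or $t$. By Theorem A(i) we can fix $\Theta$, independent of $\mu$, with $U\le\Theta p$.

\subsection{Upper and lower solutions}

\begin{lemma}\label{super}
For each $\lambda>r$ there is $\eta>0$ with the following property. Let $\mu>1$. Let $H$ be continuous and strictly increasing on $[0,\infty)$, with $H(0)\ge h_0$ and a positive left derivative $H'_-$. Set
\[
\sigma(x)=\inf\{t\ge0:H(t)\ge|x|\}\in[0,\infty],\qquad w(x,t)=\min\{1,e^{\lambda(t-\sigma(x))}\}.
\]
Suppose that, for $0\le t\le t^*$,
\begin{gather}
\int_\R Q(x-y)\big[w(y,t)-w(x,t)\big]^+dy\le\eta\,w(x,t)\qquad\text{if }H(t)<|x|\le H(t+t_\mu),\label{A}\\
\mu\int_0^\infty T(z)\,w(H(t+t_\mu)-z,t)\,dz\le\eta\,H'_-(t+t_\mu).\label{B}
\end{gather}
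Then $\max\{h(t),-g(t)\}<H(t+t_\mu)$ and $X^+_\varepsilon(t)\le H(t+C)$ for $0\le t\le t^*$, where $C$ depends only on $\varepsilon$, $\Theta$ and the kinetic data.
\end{lemma}

\begin{proof}
Let $V=\Theta wp$ and $Z=V-U$, so that $Z(\cdot,0)\ge0$. Consider the times up to the first one at which $\max\{h(t),-g(t)\}=H(t+t_\mu)$, or up to $t^*$ if there is no such time. At a point where $Z_i<0$ we have $w<1$ and $x\in(g(t),h(t))$, so \eqref{A} applies. At such a point,
\[
V_t-\cK*V+BV-G'(0)V_1e_2\ge(\lambda-r-C\eta)V\ge0
\]
if $\eta$ is small. Since $G(u)\le G'(0)u$, Lemma \ref{cp} gives $U\le V$ for these times.

Suppose that $h(t)=H(t+t_\mu)$ at the first contact time. Then $h'(t)\ge H'_-(t+t_\mu)$. On the other hand, \eqref{B} gives $h'(t)\le(1+\rho)\Theta\eta H'_-(t+t_\mu)$, a contradiction if $\eta$ is small. The same applies to $-g$. Thus there is no contact, and $U\le V$ up to time $t^*$. Finally, $V\le\Theta e^{-rC}p\le\varepsilon U^*$ for $|x|\ge H(t+C)$ if $C$ is large.
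\end{proof}

\begin{lemma}\label{sub}
Let $r'\in(0,r)$ and $\varepsilon\in(0,1/2)$, and let $\theta$ be as in \eqref{slack}. There are $R\ge1$ and $C>0$ such that the following hold for all large $\mu$. Here a point $x$ is called \emph{established} at time $t$ if $U(\cdot,t)\ge\theta\varphi_R(\cdot-x)p$.
\begin{itemize}
\item[(i)] If $x$ is established at time $t_1$, then it remains so, and $U(x,t)\ge(1-\varepsilon)U^*$ for $t\ge t_1+C$.
\item[(ii)] All points of $[-1,1]$ are established at time $C$.
\item[(iii)] Let $m\in(0,1]$ and $\mathcal I=[x-R,x+R]\subset(g(t_1),h(t_1))$. If $|\cK*U|\ge m$ on $\mathcal I$ for $t\ge t_1$, then $x$ is established at time $t_1+C+\ln(1/m)/r'$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{cos} we can take $R$ so large that $J*\varphi_R\ge(1-\varepsilon_0)\varphi_R$ for all three kernels. By \eqref{slack}, $a(t)\varphi_R(\cdot-x)p$ is then a lower solution in the interior of its support whenever $0\le a\le\theta$ and $a'\le r'a$. Lemma \ref{cp} shows that, for $a>0$,
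\begin{equation}\label{amp}
U(\cdot,t_1)\ge a\varphi_R(\cdot-x)p\ \Longrightarrow\ U(\cdot,t)\ge\min\{\theta,ae^{r'(t-t_1)}\}\varphi_R(\cdot-x)p\ \text{ for }t\ge t_1 .
\end{equation}
In particular, established points remain established.

Consider next the first two equations of \eqref{model} on the fixed interval $[-R,R]$. By \cite[Theorem 3.10 and Lemma 3.11]{WD1}, for large $R$ every nontrivial nonnegative solution converges uniformly to a unique positive steady state, and this state tends to $U^*$ locally uniformly as $R\to\infty$. We enlarge $R$ so that its value at $0$ is at least $(1-\varepsilon/2)U^*$. Comparing $U$ with the translate of the solution that starts from $\theta\varphi_Rp$ proves (i).

Part (ii) follows from Theorem A(i), because $\theta p\le U^*/2$ and $U$ is nondecreasing in $\mu$.

For (iii), we have $(u+v)_t\ge m-C(u+v)$ on $\mathcal I$, so $u+v\gtrsim m$ there for $t\ge t_1+1$. Since $G(u)\gtrsim u$, we have $v_t+Cv\gtrsim u+v$, and so $v\gtrsim m$ on $\mathcal I$ for $t\ge t_1+2$. Then $K*v\gtrsim m$ on $\mathcal I$, and $u\gtrsim m$ on $\mathcal I$ at time $t_1+3$. It remains to apply \eqref{amp}.
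\end{proof}

\subsection{Kernels decaying faster than every power}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
The function $\chi=\psi^{-1}$ is convex and $\chi(0)=0$. Hence
\[
\Gamma_\kappa(t)=\max\Big\{\sum_i\chi(\kappa r\tau_i):\ 0\le\tau_i\le t_\mu,\ \sum_i\tau_i=t\Big\},
\]
the maximum being taken over finite sequences. For $0\le\tau\le t_\mu$ and $q\ge1$ it follows that
\begin{equation}\label{Gam}
\Gamma_\kappa(t+\tau)\ge\Gamma_\kappa(t)+\chi(\kappa r\tau),\qquad
\Gamma_{q\kappa}(t)\ge\max\{q\Gamma_\kappa(t),\Gamma_\kappa(qt)\}.
\end{equation}
Moreover $\Gamma_\kappa(t)/t\to\infty$ as $\min\{t,\mu\}\to\infty$, because $\chi(s)/s\to\infty$. Since $\psi(z)/\ln z\to\infty$, for every $\vartheta\in(0,1)$ the function $e^{-\vartheta\psi}$ is integrable, and
\begin{equation}\label{tails}
Q(z)+T(z)+\int_z^\infty T\lesssim e^{-\vartheta\psi(z)}\qquad\text{for }z\ge0 .
\end{equation}

\textbf{Step 1}: The upper bounds.

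Fix $1<\kappa_1<\kappa_2<\kappa$, and put $\ell=\chi(\kappa_2\ln\mu)$. We apply Lemma \ref{super} with
\[
\lambda=\kappa_1r,\qquad H(t)=\Gamma_{\kappa_2}(t)+Dt+h_0,
\]
where $D\ge1$ will be chosen below. By \eqref{Gam}, $H$ increases by at least $D\tau+\chi(\kappa_2r\tau)$ over any time interval of length $\tau\le t_\mu$. In particular it increases by more than $\ell$ over an interval of length $t_\mu$. Therefore
\begin{equation}\label{mod}
\lambda|\sigma(x)-\sigma(y)|\le\Omega(|x-y|)\ \text{ if }|x-y|\le\ell,\qquad
\Omega(z):=\min\Big\{\frac{\lambda z}{D},\ \frac{\kappa_1}{\kappa_2}\psi(z)\Big\}.
\end{equation}
By \eqref{tails} and dominated convergence, we can fix $D$ so that $\int_\R Q(z)(e^{\Omega(|z|)}-1)\,dz\le\eta/2$. This controls the part $|x-y|\le\ell$ of the integral in \eqref{A}. The remaining part is at most $6T(\ell)$, which is $o(\mu^{-\kappa_1})$ by \eqref{tails}. Since $w(x,t)\ge\mu^{-\kappa_1}$ for $|x|\le H(t+t_\mu)$, \eqref{A} holds for all $t\ge0$ when $\mu$ is large.

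We have $w(H(t+t_\mu),t)=\mu^{-\kappa_1}$. By \eqref{mod} and \eqref{tails}, the left side of \eqref{B} is at most
\[
\mu^{1-\kappa_1}\int_0^\infty Te^{\kappa_1\psi/\kappa_2}dz+\mu\int_\ell^\infty T\,dz,
\]
which tends to $0$ as $\mu\to\infty$. Since $H_-'\ge1$, \eqref{B} also holds for all $t\ge0$ when $\mu$ is large.

With $q=\sqrt{\kappa/\kappa_2}$, \eqref{Gam} gives $\Gamma_\kappa(t)\ge q\Gamma_{\kappa_2}(qt)$. The right side is at least $H(t+C)$ when $t$ and $\mu$ are large. The upper bounds now follow from Lemma \ref{super}.

\textbf{Step 2}: One leap.

Fix $\kappa_1>1$ with $\kappa_1^3<\kappa$, and apply Lemma \ref{sub} with $r'=r/\kappa_1$. Let $z_\mu=\chi(\kappa^{-1}\ln\mu)$, and note that $\ln z_\mu=o(\ln\mu)$. Suppose that $x_0$ is established at time $t_1$, and let $0\le z\le z_\mu$. We claim that, for large $\mu$,
\begin{equation}\label{leap}
[x_0-z-R,\,x_0+z+R]\subset(g(t_1+1),h(t_1+1)).
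\end{equation}
We have $Q(y)\gtrsim e^{-\kappa_1\psi(|y|)}$ on $\R$, and $\psi$ is subadditive. Hence
\begin{equation}\label{seed}
|\cK*U|(x,t)\ge m:=C^{-1}e^{-\kappa_1\psi(z)}\qquad\text{for }|x-x_0|\le z+R,\ t\ge t_1 .
\end{equation}

Choose $a\in(0,1]$ with $T_1(2a),T_2(2a)\ge1/4$, and suppose that $h(t_1+1)\le x_0+z+R$. Divide $[t_1,t_1+1]$ into $N=\lfloor z/a\rfloor+1$ equal intervals. Since $h(t_1)\ge x_0+R$, on one of them, say $[t_2,t_2+1/N]$, the function $h$ increases by less than $a$. By \eqref{seed}, $u+v\gtrsim m/N$ on $[h(t_2)-a,h(t_2))$ during the second half of this interval. The equation for $h$ then gives
\[
a>h(t_2+1/N)-h(t_2)\gtrsim\mu m/N^2\ge\mu^{1-\kappa_1/\kappa-o(1)},
\]
which is false for large $\mu$. The argument for $g$ is the same, so \eqref{leap} holds.

By \eqref{leap}, \eqref{seed} and Lemma \ref{sub}(iii), all points of $[x_0-z,x_0+z]$ are established at time $t_1+C+\kappa_1^2\psi(z)/r$.

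\textbf{Step 3}: The lower bounds.

Let $t=jt_\mu+t'$. Starting from Lemma \ref{sub}(ii), we make $j$ leaps of length $z_\mu$ and one of length $\chi(rt'/\kappa)$, in both directions. For large $\mu$, each of the first $j$ leaps takes a time at most $C+\kappa_1^2t_\mu/\kappa\le t_\mu/\kappa_1$. The last one takes a time at most $C+t'/\kappa_1$. Thus all $x$ with $|x|\le\Gamma_{1/\kappa}(t)$ are established at time $C+t/\kappa_1$. For large $t$, Lemma \ref{sub}(i) gives $X_\varepsilon^-(t)\ge\Gamma_{1/\kappa}(t)$, and \eqref{leap} gives
\[
h(t),\,-g(t)\ge\Gamma_{1/\kappa}(t)+z_\mu=\Gamma_{1/\kappa}(t+t_\mu).\qedhere
\]
\end{proof}

\subsection{Algebraic kernels}

\begin{proof}[\bf Proof of Theorem \ref{th4}]
Fix $\kappa>1$ and a positive integer $N$. We consider $s\in[1/N,N]$. The function $\gamma$ is concave, $\gamma(s)=s/(1+\alpha)$ on $[0,1]$, and $(1+\alpha)\gamma(s+1)=1+\gamma(s)$ for $s\ge0$. Consequently,
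\begin{equation}\label{gam}
(1+\alpha)\gamma(s+\vartheta)-\gamma(s)\ge\vartheta\qquad\text{for }s\ge0,\ 0\le\vartheta\le1,
\end{equation}
since the left side is concave in $\vartheta$ and the inequality holds at both ends.

\textbf{Step 1}: The upper bounds.

We apply Lemma \ref{super} with $\lambda=\kappa r$, $t^*=Nt_\mu$ and $H(t)=D\mu^{\kappa\gamma(t/t_\mu)}$, where $D\ge h_0$ will be chosen below. Where $0<\sigma<\infty$, the slope of $\lambda\sigma(x)$ as a function of $\ln|x|$ is $1/\gamma'(\sigma/t_\mu)$. This slope is at least $1+\alpha$, and it is at most $C_N=(1+\alpha)^{N+1}$ while $\sigma<(N+1)t_\mu$. Hence $\int_\R w(y,t)\,dy\lesssim H(t)$.

Let $|x|=H(t+\vartheta t_\mu)$, with $t\le t^*$ and $0\le\vartheta\le1$. Then $w(x,t)=\mu^{-\kappa\vartheta}$, and \eqref{gam} gives
\begin{equation}\label{far}
H(t)|x|^{-1-\alpha}\le D^{-\alpha}w(x,t).
\end{equation}
For $\delta\in(0,1)$ we split the integral in \eqref{A} at $|x-y|=\delta|x|$. It is at most
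\[
\Big[3\big((1-\delta)^{-C_N}-1\big)+C\delta^{-1-\alpha}D^{-\alpha}\Big]w(x,t),
\]
with $C$ independent of $\delta$ and $D$. Choosing $\delta$ small and then $D$ large, we obtain \eqref{A}.

Now let $x=H(t+t_\mu)$, and split the integral in \eqref{B} at $z=x/2$. By \eqref{far}, the left side of \eqref{B} is at most
\[
\mu\big[2^{C_N}\mu^{-\kappa}x+Cx^{-\alpha}H(t)\big]\lesssim\mu^{1-\kappa}x .
\]
Since $H'_-(t+t_\mu)\ge rx/C_N$, \eqref{B} holds for large $\mu$. Lemma \ref{super} gives
\[
X^+_\varepsilon(st_\mu)\lesssim\mu^{\kappa\gamma(s)},\qquad h(st_\mu),\,-g(st_\mu)\lesssim\mu^{\kappa\gamma(s+1)} .
\]

\textbf{Step 2}: The lower bounds.

Apply Lemma \ref{sub} with $r'=r/\sqrt\kappa$. Suppose that all points of $[-X,X]$ are established at time $t_1$, where $X\ge1$. Then $h'\gtrsim\mu Xh^{-\alpha}$ for $t\ge t_1$, and similarly for $-g$. Hence
\begin{equation}\label{push}
h(t_1+1),\,-g(t_1+1)\gtrsim(\mu X)^{1/(1+\alpha)}.
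\end{equation}
Let $\tilde X\ge X$ satisfy $\tilde X^{1+\alpha}/X\le\mu^{1/\kappa}$. For large $\mu$, \eqref{push} shows that $[-\tilde X-R,\tilde X+R]$ lies in the infected region at time $t_1+1$. On this interval $|\cK*U|\gtrsim X/\tilde X^{1+\alpha}$ for $t\ge t_1$. By Lemma \ref{sub}(iii), all points of $[-\tilde X,\tilde X]$ are established at time
\[
t_1+C+\ln(\tilde X^{1+\alpha}/X)/r' .
\]

Write $s=j+\vartheta$, with $j$ an integer and $0\le\vartheta<1$. We apply this to consecutive terms of the sequence
\[
1,\quad \mu^{\gamma(\vartheta)/\kappa},\quad \mu^{\gamma(\vartheta+1)/\kappa},\quad\dots,\quad \mu^{\gamma(s)/\kappa}.
\]
The ratio $\tilde X^{1+\alpha}/X$ equals $\mu^{\vartheta/\kappa}$ at the first step and $\mu^{1/\kappa}$ at the others. Thus all $x$ with $|x|\le\mu^{\gamma(s)/\kappa}$ are established at time $C+st_\mu/\sqrt\kappa$. For large $\mu$, Lemma \ref{sub}(i) and \eqref{push} give
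\[
X^-_\varepsilon(st_\mu)\ge\mu^{\gamma(s)/\kappa},\qquad h(st_\mu),\,-g(st_\mu)\gtrsim\mu^{\gamma(s+1)/\kappa}.
\]
Since $\kappa>1$ and $N$ are arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e, Survival probability of the branching random walk killed below a linear boundary, \emph{Electron. J. Probab.} 16 (2011), 396--418.

\bibitem{BM} J. B\'erard and P. Maillard, The limiting process of $N$-particle branching random walk with polynomial tails, \emph{Electron. J. Probab.} 19 (2014), no. 22.

\bibitem{BGHP} E. Bouin, J. Garnier, C. Henderson and F. Patout, Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels, \emph{SIAM J. Math. Anal.} 50 (2018), 3365--3394.

\bibitem{BH} D. Brockmann and L. Hufnagel, Front propagation in reaction-superdiffusion dynamics: taming L\'evy flights with fluctuations, \emph{Phys. Rev. Lett.} 98 (2007), 178301.

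\bibitem{BD} E. Brunet and B. Derrida, Shift in the velocity of a front due to a cutoff, \emph{Phys. Rev. E} 56 (1997), 2597--2604.

\bibitem{CDLL} J.-F. Cao, Y. Du, F. Li and W.-T. Li, The dynamics of a Fisher-KPP nonlocal diffusion model with free boundaries, \emph{J. Funct. Anal.} 277 (2019), 2772--2814.

\bibitem{CP} V. Capasso and S. L. Paveri-Fontana, A mathematical model for the 1973 cholera epidemic in the European Mediterranean region, \emph{Rev. \'Epid\'emiol. Sant\'e Publique} 27 (1979), 121--132.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, A nonlocal diffusion problem with a sharp free boundary, \emph{Interfaces Free Bound.} 21 (2019), 441--462.

\bibitem{DLZ} Y. Du, F. Li and M. Zhou, Semi-wave and spreading speed of the nonlocal Fisher-KPP equation with free boundaries, \emph{J. Math. Pures Appl.} 154 (2021), 30--66.

\bibitem{DN1} Y. Du and W. Ni, Spreading speed for some cooperative systems with nonlocal diffusion and free boundaries, part 1: Semi-wave and a threshold condition, \emph{J. Differential Equations} 308 (2022), 369--420.

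\bibitem{DN2} Y. Du and W. Ni, Exact rate of accelerated propagation in the Fisher-KPP equation with nonlocal diffusion and free boundaries, \emph{Math. Ann.} 389 (2024), 2931--2958.

\bibitem{DNW} Y. Du, W. Ni and R. Wang, Rate of accelerated expansion of the epidemic region in a nonlocal epidemic model with free boundaries, \emph{Nonlinearity} 36 (2023), 5621--5660.

\bibitem{Ga} J. Garnier, Accelerating solutions in integro-differential equations, \emph{SIAM J. Math. Anal.} 43 (2011), 1955--1974.

\bibitem{Hu} Y. Hu, Nonlocal Fisher--KPP propagation with heavy tails, preprint (2026), arXiv:2610.30986.

\bibitem{LLW} L. Li, X. Li and M. Wang, The monostable cooperative system with nonlocal diffusion and free boundaries, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, published online 2023; arXiv:2111.03860.

\bibitem{Mo} D. Mollison, The rate of spatial propagation of simple epidemics, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. 3 (1972), 579--614.

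\bibitem{Na} S. V. Nagaev, Large deviations of sums of independent random variables, \emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{WD1} R. Wang and Y. Du, Long-time dynamics of a nonlocal epidemic model with free boundaries: spreading-vanishing dichotomy, \emph{J. Differential Equations} 327 (2022), 322--381.

\bibitem{WD2} R. Wang and Y. Du, Long-time dynamics of a nonlocal epidemic model with free boundaries: spreading speed, \emph{Discrete Contin. Dyn. Syst.} 43 (2023), 121--161.

\end{thebibliography}

\end{document}
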